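# Optimal deterministic incremental algorithms for nonsmooth constrained convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic subgradient and stochastic proximal point methods minimize an average of $m$ convex Lipschitz functions with $\mathcal O(1/\epsilon^2)$ calls to single components. The best known bound for a deterministic method is $m$ times larger, and random sampling is usually credited with the difference. We show that it is not needed. We introduce a method that visits each component once per epoch, in any order, and performs one subgradient step and one projection per visit. For problems with $m$ constraint sets and linear regularity constant $\kappa$, it reaches accuracy $\epsilon$ after $\mathcal O(1/\epsilon^2+m\sqrt\kappa/\epsilon)$ visits. We prove that, in high dimension, no deterministic algorithm does better in any of these parameters. For $\epsilon\le 1/(m\sqrt\kappa)$ the method is optimal among randomized first-order algorithms as well. A restarted variant attains the optimal deterministic complexity for strongly convex finite sums. Finally, in dimension $n$ we prove that high accuracy requires $\Omega(mn/\log n)$ calls from every deterministic algorithm, even one with exact proximal steps. Cutting plane methods are therefore optimal in that regime, up to logarithmic factors.

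**Keywords:** incremental methods, intersection of convex constraints, proximal point method, oracle complexity, derandomization.

## 1. Introduction

Many problems in learning and estimation have the form
$$\min_{x\in\mathbb R^n}\ F(x)=\frac1m\sum_{i=1}^m f_i(x), \tag{1}$$
often with a long list of simple constraints. Incremental methods handle one function and one constraint at a time. Some draw the index at random, while others follow a fixed rule, such as a cycle. For nonsmooth convex functions, the known guarantees of the first kind are better by a factor $m$. This paper determines how much of that factor is real. Below, $L$ is a Lipschitz constant of the components, $D$ bounds the initial distance to a solution, and $\epsilon$ is the desired accuracy.

### 1.1 Previous work

The incremental subgradient method for (1) iterates $x^{k+1}=x^k-\mu g^k$, with $g^k\in\partial f_{i_k}(x^k)$. Nedić and Bertsekas (2001) proved that $\mathcal O(mL^2D^2/\epsilon^2)$ steps suffice for the cyclic order, which is no better than the full subgradient method. They also proved that $\mathcal O(L^2D^2/\epsilon^2)$ steps suffice for random indices. Bertsekas (2011) extended both analyses to proximal steps and projections.

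Patrascu and Necoara (2017) studied the stochastic proximal point (SPP) iteration
$$x^{k+1}=\Big[\arg\min_z\ f_{i_k}(z)+\tfrac1{2\mu}\|z-x^k\|^2\Big]_{X_{i_k}},$$
in which a function and a constraint set are drawn at random. Under linear regularity with constant $\kappa$, they obtained the complexity $\mathcal O(\kappa^2L^2D^2/\epsilon^2)$. They also gave faster rates and a restarted scheme for smooth strongly convex problems. Later work has refined the analysis of such iterations, for instance for the last iterate (Attia et al., 2025; Vaidyan et al., 2026), while keeping the sampling random.

Woodworth and Srebro (2016) showed that deterministic algorithms for (1) need $\Omega(mLD/\epsilon)$ calls, and that exact proximal steps attain this bound. With subgradients only, their result and the classical bound for a single function (Nemirovski and Yudin, 1983) place the deterministic complexity between
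$$\Omega\Big(\frac{L^2D^2}{\epsilon^2}+\frac{mLD}{\epsilon}\Big)\qquad\text{and}\qquad\mathcal O\Big(\frac{mL^2D^2}{\epsilon^2}\Big).\tag{2}$$
One can replace the proximal steps by subgradient steps, as in linearized ADMM (Ouyang et al., 2013) or communication sliding (Lan et al., 2020). This costs $L^2D^2/\epsilon^2$ subgradients for each component. We know of no deterministic method that improves the upper bound in (2) without dependence on the dimension.

At high accuracy, the center of gravity method solves (1) with $\mathcal O(mn\log(LD/\epsilon))$ calls (Levin, 1965; Newman, 1965). Dong et al. (2022) improve this when each component depends on few coordinates, but not in general. The deterministic lower bound of Woodworth and Srebro does not show whether the product $mn$ is necessary, because it requires a dimension proportional to the total number of calls.

### 1.2 Contributions

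*A deterministic method with the rate of stochastic methods.* After $N$ visits to single components, our method has error at most
$$\frac{2LD}{\sqrt N}+\frac{3m\sqrt\kappa\,LD}{N}$$
in both optimality and feasibility. The order within each epoch is arbitrary, and the leading term involves neither $m$ nor $\kappa$. For $\kappa=1$ this closes the gap (2) at its lower end.

*A restarted variant.* For $\sigma$-strongly convex finite sums, restarting gives $\mathcal O(L^2/(\sigma\epsilon)+mL/\sqrt{\sigma\epsilon})$ calls, which is optimal. The result extends to constrained problems with quadratic growth.

*Matching lower bounds.* We prove that the term $m\sqrt\kappa LD/\epsilon$ is unavoidable for deterministic algorithms. We also prove an $\Omega(mn/\log n)$ bound in dimension $n$ at inverse polynomial accuracy, for every $m\ge2$. Both bounds allow exact proximal steps.

**Paper outline.** Section 2 formulates the problem and Section 3 presents the algorithm. Sections 4 and 5 treat convex and strongly convex objectives. Section 6 contains the lower bounds, and Section 7 compares the results with earlier ones.

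**Notations.** The norm $\|\cdot\|$ is Euclidean. For a closed convex set $X$, we write $[x]_X$ for the projection of $x$ onto $X$ and $\mathrm{dist}_X(x)$ for the distance. For a family $y=(y_1,\dots,y_m)$ of vectors, $\|y\|_m^2=\frac1m\sum_i\|y_i\|^2$.

## 2. Problem formulation

We consider the finite sum model of Patrascu and Necoara (2017, Section 2.3):
$$F^*=\min_{x}\ F(x)=\frac1m\sum_{i=1}^mf_i(x)\qquad\text{s.t.}\quad x\in X=\bigcap_{i=1}^mX_i.\tag{3}$$
The functions $f_i:\mathbb R^n\to\mathbb R$ are convex and the sets $X_i$ are closed and convex. The solution set $X^*$ is nonempty, and we are given $x^0$ and $D\ge\mathrm{dist}_{X^*}(x^0)$.

**Assumption 1.** A closed convex set $C$ contains $x^0$ and all the sets $X_i$. At each point of $C$ the oracle returns a subgradient of $f_i$ of norm at most $L_i$. We put $L=(\frac1m\sum_iL_i^2)^{1/2}$.

In particular, $f_i$ is $L_i$-Lipschitz on $C$ and $F$ is $L$-Lipschitz on $C$.

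**Assumption 2** (linear regularity). For some $\kappa\ge1$,
$$\mathrm{dist}_X^2(x)\le\frac{\kappa}{m}\sum_{i=1}^m\mathrm{dist}^2_{X_i}(x)\qquad\forall x\in\mathbb R^n.$$

We measure the error of $x\in C$ by
$$\Phi(x)=F(x)-F^*+2L\,\mathrm{dist}_X(x).$$
The Lipschitz property gives
$$\Phi(x)\ge F([x]_X)-F^*+L\,\mathrm{dist}_X(x).\tag{4}$$
Hence $\Phi(x)$ lies between $\max\{|F(x)-F^*|,\,L\,\mathrm{dist}_X(x)\}$ and three times this quantity.

A *first-order call* specifies $i$ and $x$. It returns $[x]_{X_i}$ and, if $x\in C$, the value and a subgradient of $f_i$ at $x$. A *proximal call* also specifies $\tau>0$, and additionally returns the minimizers of $f_i(z)+\|z-x\|^2/(2\tau)$ over $\mathbb R^n$ and over $X_i$. We place no restriction on the computations between calls.

### 2.1 Finite sum problem

If all $X_i$ equal $C$, then (3) is problem (1) over $C$. Here $\kappa=1$ and $\Phi=F-F^*$.

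### 2.2 Convex feasibility problem

To find a common point of closed convex sets $Y_1,\dots,Y_m$, take $f_i=\mathrm{dist}_{Y_i}$ and $X_i=\mathbb R^n$. The projection $[x]_{Y_i}$ determines the value of $f_i$ at $x$, a subgradient, and all proximal steps from $x$.

## 3. Incremental Proximal Consensus algorithm

The method keeps a running point $x$, a center $w$, and one multiplier $y_i$ for each component.

> **Algorithm IPC** $(x^0,\mu,\rho,K)$
>
> Set $x=w^0=x^0$ and $y_1^0=\dots=y_m^0=0$. For $k=1,\dots,K$:
>
> 1. Visit each $i\in\{1,\dots,m\}$ once, in any order. At the visit, obtain $g\in\partial f_i(x)$, compute
> $$x_i^k=\left[\frac{x-\mu(g-y_i^{k-1})+\mu\rho\,w^{k-1}}{1+\mu\rho}\right]_{X_i},$$
> and set $x:=x_i^k$.
> 2. Set $w^k=\frac1m\sum_ix_i^k$ and $y_i^k=y_i^{k-1}-\rho(x_i^k-w^k)$ for all $i$.
>
> Return $\hat w=\frac1K\sum_{k=1}^Kw^k$.

Each visit uses two first-order calls. The order may change between epochs and may be chosen by an adversary. The points $x$, $w^k$ and $\hat w$ stay in $C$, and $\sum_iy_i^k=0$ for all $k$.

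Step 2 is the usual update of consensus ADMM (Boyd et al., 2011). In Step 1, the point $x_i^k$ minimizes
$$\langle g-y_i^{k-1},z\rangle+\frac\rho2\|z-w^{k-1}\|^2+\frac1{2\mu}\|z-x\|^2\quad\text{over }z\in X_i.\tag{5}$$
The new feature is the center of the last term. Linearized ADMM uses $x_i^{k-1}$, the previous point of the same component, so each of the $m$ local sequences pays for its own initial distance to the solution. IPC uses the point just produced by the preceding component. The distance terms then telescope over the whole run and are paid only once. The multipliers correct the bias caused by the order.

Define $\tilde y_i^k=y_i^{k-1}-\rho(x_i^k-w^{k-1})$.

**Lemma 3.** Let Assumption 1 hold, and let $x$ be the running point just before the visit to $i$ in epoch $k$. For every $u\in X$,
$$f_i(x_i^k)-f_i(u)\le\langle\tilde y_i^k,x_i^k-u\rangle+\frac{\|x-u\|^2-\|x_i^k-u\|^2}{2\mu}+2\mu L_i^2.$$

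*Proof.* Put $s=\|x_i^k-x\|$. The optimality condition for (5) is
$$\big\langle g-\tilde y_i^k+(x_i^k-x)/\mu,\ x_i^k-u\big\rangle\le0.$$
Equivalently,
$$\langle g,x_i^k-u\rangle\le\langle\tilde y_i^k,x_i^k-u\rangle+\frac{\|x-u\|^2-\|x_i^k-u\|^2-s^2}{2\mu}.$$
The Lipschitz property and convexity give
$$f_i(x_i^k)-f_i(u)\le L_is+\langle g,x-u\rangle\le2L_is+\langle g,x_i^k-u\rangle.$$
Combine the two inequalities and use $2L_is-s^2/(2\mu)\le2\mu L_i^2$. ∎

## 4. Nonasymptotic complexity analysis of IPC: convex objective function

The next lemma is the standard inequality behind the ergodic rate of ADMM (see He and Yuan, 2012). It does not depend on how the points $x_i^k$ were computed.

**Lemma 4.** Fix $u\in\mathbb R^n$ and $v=(v_1,\dots,v_m)$, and let
$$E_k=\frac\rho2\|w^k-u\|^2+\frac1{2\rho}\|y^k+v\|_m^2.$$
Then
$$\frac1m\sum_{i=1}^m\Big(\langle\tilde y_i^k,x_i^k-u\rangle+\langle v_i,x_i^k-w^k\rangle\Big)\le E_{k-1}-E_k.$$

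*Proof.* We have $\tilde y_i^k=y_i^k+\rho(w^{k-1}-w^k)$, $\sum_iy_i^k=0$ and $\frac1m\sum_ix_i^k=w^k$. So the left side equals
$$\rho\langle w^{k-1}-w^k,w^k-u\rangle+\frac1m\sum_i\langle y_i^k+v_i,x_i^k-w^k\rangle.$$
Substitute $x_i^k-w^k=(y_i^{k-1}-y_i^k)/\rho$, and apply $2\langle a,b-a\rangle\le\|b\|^2-\|a\|^2$ to each term. ∎

We can now prove the main upper bound.

**Theorem 5.** Let Assumptions 1 and 2 hold. Run IPC for $K$ epochs, that is $N=mK$ visits, with
$$\mu=\frac{D}{2L\sqrt N},\qquad\rho=\frac{3\sqrt\kappa L}{D}.$$
Then, for every choice of the orders,
$$\Phi(\hat w)\le\frac{2LD}{\sqrt N}+\frac{3m\sqrt\kappa\,LD}{N}.$$

*Proof.* Let $u=[x^0]_{X^*}$. Sum Lemma 3 over all $N$ visits. Each visit starts where the previous one ended, including across epochs, so the distance terms sum to at most $D^2/(2\mu)$. Divide by $N$ and use Lemma 4. For every $v$ we obtain
$$\frac1N\sum_{k,i}\Big(f_i(x_i^k)+\langle v_i,x_i^k-w^k\rangle\Big)-F^*\le\frac{D^2}{2\mu N}+2\mu L^2+\frac{\rho D^2}{2K}+\frac{\|v\|_m^2}{2\rho K}.$$

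Put
$$\hat x_i=\frac1K\sum_kx_i^k\in X_i,\qquad\delta^2=\frac1m\sum_i\|\hat x_i-\hat w\|^2,\qquad\lambda=3\sqrt\kappa L.$$
Choose $v_i=\lambda(\hat x_i-\hat w)/\delta$, or $v=0$ if $\delta=0$. Jensen's inequality and the values of $\mu$ and $\rho$ give
$$\frac1m\sum_if_i(\hat x_i)-F^*+\lambda\delta\le\frac{2LD}{\sqrt N}+\frac{\lambda D}K.\tag{6}$$

By the Lipschitz property and the Cauchy–Schwarz inequality,
$$F(\hat w)\le\frac1m\sum_if_i(\hat x_i)+L\delta.$$
Since $\hat x_i\in X_i$, Assumption 2 gives $\mathrm{dist}_X(\hat w)\le\sqrt\kappa\,\delta$. As $L+2\sqrt\kappa L\le\lambda$, the left side of (6) is at least $\Phi(\hat w)$. ∎

**Corollary 6.** Under Assumptions 1 and 2, IPC with
$$K=\left\lceil\max\left\{\frac{16L^2D^2}{m\epsilon^2},\ \frac{6\sqrt\kappa LD}{\epsilon}\right\}\right\rceil$$
and the parameters of Theorem 5 returns a point with $\Phi(\hat w)\le\epsilon$. The number of visits is at most
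$$\frac{16L^2D^2}{\epsilon^2}+\frac{6m\sqrt\kappa\,LD}{\epsilon}+m.$$

*Proof.* Each term in Theorem 5 is then at most $\epsilon/2$. ∎

The same proof covers two other oracles.

*Exact proximal steps.* Replace $\langle g,z\rangle$ by $f_i(z)$ in (5) and drop the last term. The step is then one proximal call, and the method is ordinary consensus ADMM. Lemma 3 holds without the terms containing $\mu$, so $\Phi(\hat w)\le3\sqrt\kappa LD/K$.

*Stochastic subgradients.* Suppose that, given the past and the current index, $g$ has mean $\bar g\in\partial f_i(x)$ and second moment at most $L_i^2$. Then Lemma 3 holds with $2\mu L_i^2$ replaced by
$$\mu(L_i^2+\|g\|^2)+\langle\bar g-g,x-u\rangle,$$
whose conditional mean is at most $2\mu L_i^2$. The rest of the proof is pathwise and $u$ is fixed, so Theorem 5 holds for $\mathbb E[\Phi(\hat w)]$. Taking every $f_i$ equal to $\mathbb E[f(\cdot;S)]$ covers stochastic objectives with $m$ constraint sets.

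## 5. A restarted variant of IPC: strongly convex objective function

Here we need only the following consequence of $\sigma$-strong convexity of $F$.

**Assumption 7.** There is $\sigma>0$ such that $F(x)-F^*\ge\frac\sigma2\mathrm{dist}^2_{X^*}(x)$ for all $x\in X$.

> **Algorithm RIPC**
>
> Let $z^0\in C$ and $\Delta_0\ge\Phi(z^0)$. For $t\ge1$:
>
> 1. Set $\Delta_t=\Delta_{t-1}/2$ and $D_t=\Delta_{t-1}/L+\sqrt{2\Delta_{t-1}/\sigma}$.
> 2. Let $z^t$ be the output of IPC started at $z^{t-1}$, tuned as in Corollary 6 for distance $D_t$ and accuracy $\Delta_t$.

**Theorem 8.** Let Assumptions 1, 2 and 7 hold, and let $0<\epsilon\le\Delta_0/2$. RIPC finds a point with $\Phi\le\epsilon$ after
$$\mathcal O\left(\frac{L^2}{\sigma\epsilon}+\frac{m\sqrt\kappa\,L}{\sqrt{\sigma\epsilon}}+m\sqrt\kappa\log\frac{\Delta_0}{\epsilon}\right)$$
visits. If all $X_i$ equal $C$ and $\epsilon\le L^2/\sigma$, one can take $\Delta_0=2L^2/\sigma$. The bound is then $\mathcal O(L^2/(\sigma\epsilon)+mL/\sqrt{\sigma\epsilon})$.

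*Proof.* Suppose that $\Phi(z^{t-1})\le\Delta_{t-1}$. By (4), the distance from $z^{t-1}$ to $X$ is at most $\Delta_{t-1}/L$. By (4) and Assumption 7, the distance from $[z^{t-1}]_X$ to $X^*$ is at most $\sqrt{2\Delta_{t-1}/\sigma}$. Hence $\mathrm{dist}_{X^*}(z^{t-1})\le D_t$, and Corollary 6 gives $\Phi(z^t)\le\Delta_t$.

Put $s_t=L\sqrt{2/(\sigma\Delta_{t-1})}$, so that $LD_t/\Delta_t=2(1+s_t)$. Run $t$ costs at most
$$64(1+s_t)^2+12m\sqrt\kappa\,(1+s_t)+m$$
visits. There are $\lceil\log_2(\Delta_0/\epsilon)\rceil$ runs. The numbers $s_t$ grow geometrically and stay below $L\sqrt{2/(\sigma\epsilon)}$. Summing gives the first bound.

If $X=C$, then $\frac\sigma2\mathrm{dist}^2_{X^*}(x)\le F(x)-F^*\le L\,\mathrm{dist}_{X^*}(x)$ on $C$. Thus $\Phi\le2L^2/\sigma$ on $C$. With this value of $\Delta_0$ all $s_t\ge1$, so the logarithmic term is absorbed. ∎

## 6. Lower complexity bounds

We use two known results, which hold in sufficiently high dimension and for sufficiently small $\epsilon$.

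**(A)** Minimizing one convex $L$-Lipschitz function over a ball of radius $D$ takes $\Omega(L^2D^2/\epsilon^2)$ first-order calls (Nemirovski and Yudin, 1983). This also holds for randomized algorithms (Woodworth and Srebro, 2017). For $\sigma$-strongly convex functions the deterministic bound is $\Omega(L^2/(\sigma\epsilon))$.

**(B)** For $m\ge2$, a deterministic algorithm needs $\Omega(mLD/\epsilon)$ calls to minimize an average of $m$ convex $L$-Lipschitz functions over a ball of radius $D$, even with proximal steps. For $\sigma$-strongly convex components the bound is $\Omega(mL/\sqrt{\sigma\epsilon})$ (Woodworth and Srebro, 2016, Theorems 1 and 2).

Taking all $f_i$ equal extends (A) to finite sums. So (A) and (B) already show that Corollary 6 and Theorem 8 are optimal when all $X_i$ equal $C$. It remains to treat the dependence on $\kappa$ and on the dimension.

### 6.1 High dimension

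The adversary below follows Woodworth and Srebro (2016): a new link of a chain is given to the components that were not called recently. We interleave links of the objective with long paths of constraints, an idea from lower bounds for decentralized optimization (Scaman et al., 2018).

**Theorem 9.** Let $m\ge2$, $\kappa\ge48$, $0<\epsilon\le LD/20$ and $n\ge m\sqrt\kappa LD/\epsilon$. Consider a deterministic algorithm that makes at most $m\sqrt\kappa LD/(300\epsilon)$ proximal calls. There is a problem (3), satisfying Assumptions 1 and 2 with $C=\mathbb R^n$, $x^0=0$ and $L_i=L$, on which its output $\hat x$ has $\Phi(\hat x)>\epsilon$.

*Proof.* By scaling, let $L=D=1$. Set
$$\ell=\lfloor\sqrt{\kappa/48}\rfloor,\qquad J=\lceil1/(5\epsilon)\rceil-1,\qquad K=J(\ell+2)-1,\qquad A=1/\sqrt{3J}.$$
Then $\ell\ge\sqrt\kappa/14$, $1/(7\epsilon)\le J<1/(5\epsilon)$ and $J\ell\le K\le\sqrt\kappa/(10\epsilon)$. The algorithm therefore makes at most $K\lfloor m/2\rfloor$ calls. Adding dummy calls if necessary, we split them into $K$ rounds of $\lfloor m/2\rfloor$ calls.

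*The adversary.* Divide the indices $0,\dots,K$ into $J$ consecutive blocks of length $\ell+2$. Let $\alpha_j=A$ for the first and last index of a block, and $\alpha_j=A/\sqrt\ell$ otherwise. The squares $\alpha_j^2$ sum to $3A^2$ in each block. We will construct orthonormal vectors $v_0,\dots,v_K$, and we write $z_j(x)=\langle v_j,x\rangle/\alpha_j$.

Start with any unit vector $v_0$, and with $X_i=\mathbb R^n$ and $f_i(x)=|\langle v_0,x\rangle-A|/\sqrt{2J}$. During round $j$, answer according to the current data. After the round, choose a unit vector $v_j$ orthogonal to $v_0,\dots,v_{j-1}$, to all points queried or returned so far, and to $\hat x$ if $j=K$. These are at most $2mK+K+1<n$ linear conditions. Then update every component $i$ that was not called in round $j$:

- if $j-1$ and $j$ lie in the same block, intersect $X_i$ with $\{x:z_{j-1}(x)=z_j(x)\}$;
- otherwise, add $|\langle v_{j-1}-v_j,x\rangle|/\sqrt{2J}$ to $f_i$.

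All earlier calls to such a component took place before round $j$. Their points are thus orthogonal to both $v_{j-1}$ and $v_j$. These points satisfy the new constraint, and the new nonnegative term vanishes at them. So all earlier answers remain correct. Each link is held by at least half of the components.

*The assumptions hold.* The vector $v_0$ and the vectors $v_{j-1}-v_j$ joining different blocks are mutually orthogonal. Hence each $f_i$ is $1$-Lipschitz. The unit vector $\sum_j\alpha_jv_j$ is feasible and has value $0$, so $F^*=0$.

Fix $x$, and let $d_j=z_j(x)-z_{j-1}(x)$ for the links inside blocks. For any $h$,
$$\sum_j(z_j(h)-z_{j-1}(h))^2\le\frac{4\ell}{A^2}\|h\|^2.$$
Apply this to $h=x-[x]_{X_i}$, keep only the links held by $i$, and average over $i$. This gives
$$\frac1m\sum_i\mathrm{dist}^2_{X_i}(x)\ge\frac{A^2}{8\ell}\sum_jd_j^2.$$
On the other hand, $x$ becomes feasible if each $z_j$ is replaced by the first value in its block. Therefore
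$$\mathrm{dist}^2_X(x)\le3A^2(\ell+1)\sum_jd_j^2.$$
Assumption 2 follows, since $24\ell(\ell+1)\le48\ell^2\le\kappa$.

*The output is inaccurate.* Let $x'=[\hat x]_X$ and $d=\|\hat x-x'\|$. The coordinates $z_j(x')$ are constant on blocks, with values $\zeta_1,\dots,\zeta_J$. Since $\hat x\perp v_K$, we have $A|\zeta_J|\le d$. Thus
$$F(x')\ge\frac{A}{2\sqrt{2J}}\Big(|1-\zeta_1|+\sum_{b=1}^{J-1}|\zeta_b-\zeta_{b+1}|\Big)\ge\frac{A-d}{2\sqrt{2J}}\ge\frac1{5J}-d.$$
By (4), $\Phi(\hat x)\ge F(x')+d\ge1/(5J)>\epsilon$. ∎

**Corollary 10.** There is an absolute constant $c>0$ such that the following holds for $m\ge2$, $\kappa\ge1$, $\epsilon\le cLD$ and sufficiently large $n$. The deterministic complexity of reaching $\Phi\le\epsilon$ under Assumptions 1 and 2 is
$$\Theta\Big(\frac{L^2D^2}{\epsilon^2}+\frac{m\sqrt\kappa\,LD}{\epsilon}\Big)\ \text{ first-order calls},\qquad\text{or}\qquad\Theta\Big(\frac{m\sqrt\kappa\,LD}{\epsilon}\Big)\ \text{ proximal calls}.$$
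If $\epsilon\le LD/(m\sqrt\kappa)$, the first bound is also optimal for randomized algorithms.

*Proof.* The upper bounds are Corollary 6 and the remark on proximal steps that follows it. The lower bounds follow from (A) together with Theorem 9, or with (B) when $\kappa<48$. For $\epsilon\le LD/(m\sqrt\kappa)$ the first term dominates, and (A) applies to randomized algorithms. ∎

### 6.2 High accuracy in fixed dimension

In dimension $n$, an adversary cannot choose a direction orthogonal to $mn$ earlier points. It can, however, choose a direction orthogonal to the earlier points of one component. We show that most directions are, up to a small error, sums of logarithmically many such directions. The proof uses a change of metric in the spirit of Forster (2002).

**Lemma 11.** Let $Q_1,\dots,Q_m$ be finite subsets of the unit ball with $\sum_i|Q_i|\le sm$, and let $\theta>0$. There is a subspace $V$ of codimension at most $16s\ln(1+\theta^{-2})$ with the following property. For every unit vector $v\in V$, every $I\subseteq\{1,\dots,m\}$ with $|I|\ge m/4$ and every integer $r\ge1$, there are indices $i_1,\dots,i_r\in I$ and vectors $u_1,\dots,u_r$ such that
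$$\|u_l\|\le1,\qquad|\langle u_l,q\rangle|\le\theta\quad\forall q\in Q_{i_l},\qquad\Big\|v-\sum_{l=1}^ru_l\Big\|\le2^{-r/2}.$$

*Proof.* Let $M_i=\theta^{-2}\sum_{q\in Q_i}qq^T$. For a matrix $B\succeq\mathrm{Id}$, define
$$P_i=\mathrm{Id}-B^{1/2}(B+M_i)^{-1}B^{1/2},\qquad\Psi(B)=\frac1m\sum_i\ln\frac{\det(B+M_i)}{\det B}.$$
Then $0\preceq P_i\preceq\mathrm{Id}$ and $\Psi(B)\ge0$. Adding the rank-one terms of $M_i$ one at a time shows that $\Psi(\mathrm{Id})\le s\ln(1+\theta^{-2})$.

*Choice of the metric.* Start with $B=\mathrm{Id}$. While some unit vector $e$ satisfies $\frac1m\sum_i\langle e,P_ie\rangle>1/8$, replace $B$ by $B+B^{1/2}ee^TB^{1/2}$. This multiplies $\det B$ by $2$ and $\det(B+M_i)$ by $2-\langle e,P_ie\rangle$. The change in $\Psi$ is therefore
$$\frac1m\sum_i\ln\Big(1-\frac{\langle e,P_ie\rangle}2\Big)<-\frac1{16}.$$
So the process stops after at most $16s\ln(1+\theta^{-2})$ rank-one updates. Let $V=\ker(B-\mathrm{Id})$ for the final $B$. For this $B$ we have $\frac1m\sum_iP_i\preceq\frac18\mathrm{Id}$, and hence $\frac1{|I|}\sum_{i\in I}P_i\preceq\frac12\mathrm{Id}$.

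*The decomposition.* Given a vector $w$, put $\omega=B^{1/2}w$ and choose $i\in I$ with $\langle\omega,P_i\omega\rangle\le\|\omega\|^2/2$. Let $u=(B+M_i)^{-1}Bw$. Then
$$\langle u,(B+M_i)u\rangle=\langle\omega,(\mathrm{Id}-P_i)\omega\rangle\le\|\omega\|^2,\qquad\|B^{1/2}(w-u)\|^2=\|P_i\omega\|^2\le\tfrac12\|\omega\|^2.$$
Apply this step $r$ times, starting from $w=v$ and replacing $w$ by $w-u$ each time. Initially $\|\omega\|=1$, because $v\in V$. The first inequality gives $\|u_l\|\le1$ and $\langle u_l,M_{i_l}u_l\rangle\le1$, which implies the bound on $\langle u_l,q\rangle$. The second inequality, together with $B\succeq\mathrm{Id}$, bounds the remainder. ∎

**Theorem 12.** Let $m\ge2$ and $n\ge700$. Consider a deterministic algorithm that computes at most $mn/(600\ln n)$ projections onto individual sets and then returns a point $\hat x$. There are closed convex subsets $Y_1,\dots,Y_m$ of the unit ball of $\mathbb R^n$ such that:

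- their intersection contains a ball of radius $n^{-3}$;
- on these sets, $\max_i\mathrm{dist}_{Y_i}(\hat x)>n^{-2}$.

*Proof.* Set
$$K=\Big\lfloor\frac n{100\ln n}\Big\rfloor\ge1,\qquad a=\frac1{2\sqrt{K+1}},\qquad\theta=n^{-2},\qquad r=\lceil4\log_2n\rceil\le6\ln n.$$
Then $2^{-r/2}\le\theta$. Adding dummy calls if necessary, we may assume that the algorithm makes $K$ rounds of $\lfloor m/2\rfloor$ calls.

*The adversary.* Fix a unit vector $v_0$ and start with
$$Y_i=\{x:\ \|x\|\le1,\ \langle v_0,x\rangle\ge a-\theta\}.$$
Calls are answered according to the current sets. Let $Q_i$ be the set of answers returned so far for index $i$.

Let $V_j$ be the subspace given by Lemma 11, with $s=K/2$, for the sets $Q_i$ at the end of round $j$. Put $V_0=\mathbb R^n$. Each $V_j$ has codimension at most $8K\ln(1+n^4)\le33K\ln n$. We construct orthonormal vectors $v_j\in V_j$ and write $p_j=a(v_0+\dots+v_j)$, so that $\|p_j\|\le1/2$.

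At the end of round $j$, let $I$ consist of the indices that were not called in this round and have $|Q_i|\le2K$. At most $m/2$ indices were called, and fewer than $m/4$ have $|Q_i|>2K$. Hence $|I|\ge m/4$. The sets $Q_i$ with $i\in I$ did not change during the round, so Lemma 11 applies to $v_{j-1}\in V_{j-1}$. It gives indices $i_1,\dots,i_r\in I$ and vectors $u_{j,1},\dots,u_{j,r}$.

Now choose a unit vector $v_j\in V_j$ that is orthogonal to

- the vectors $v_0,\dots,v_{j-1}$;
- all $u_{j',l}$ with $j'\le j$;
- all points of $Q_{i_1},\dots,Q_{i_r}$;
- the output $\hat x$, if $j=K$.

The total number of linear conditions is at most $33K\ln n+K+3rK+1<n$, so such a vector exists. For $l=1,\dots,r$, define
$$h_{j,l}=u_{j,l}-\frac{\langle u_{j,l},p_{j-1}\rangle}{a}\,v_j,$$
and intersect $Y_{i_l}$ with the slab $\{x:|\langle h_{j,l},x\rangle|\le\theta\}$.

*Consistency.* For $q\in Q_{i_l}$ we have $|\langle h_{j,l},q\rangle|=|\langle u_{j,l},q\rangle|\le\theta$. Each set therefore shrinks while keeping all its earlier answers, and these remain the correct projections.

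For $j'\ge j$, the orthogonality conditions give $\langle h_{j,l},p_{j'}\rangle=0$. So the sets are nonempty at all times. Moreover, $\|h_{j,l}\|\le1+1/(2a)\le1/a$. All the final sets thus contain the ball of radius $a\theta\ge n^{-3}$ around $p_K$.

*The output is inaccurate.* Suppose that $\mathrm{dist}_{Y_i}(\hat x)\le\theta$ for all $i$. Then
$$\|\hat x\|\le2,\qquad\langle v_0,\hat x\rangle\ge a-2\theta,\qquad|\langle h_{j,l},\hat x\rangle|\le2\theta/a.$$
Let $e_j=v_{j-1}-\sum_lu_{j,l}$, so that $\|e_j\|\le\theta$. Since $\langle v_{j-1},p_{j-1}\rangle=a$,
$$\sum_{l=1}^rh_{j,l}=v_{j-1}-v_j-e_j+\frac{\langle e_j,p_{j-1}\rangle}{a}\,v_j.$$
Taking the inner product with $\hat x$ yields
$$|\langle v_{j-1}-v_j,\hat x\rangle|\le\frac{2r\theta}a+2\theta+\frac\theta a\le\frac{(2r+2)\theta}{a}.$$
Sum over $j$ and use $\langle v_K,\hat x\rangle=0$. We obtain $a^2\le(2Kr+2K+1)\theta\le5Kr\theta$. As $a^2\ge1/(8K)$, this means
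$$1\le\frac{40K^2r}{n^2}\le\frac{240}{10^4\ln n},$$
a contradiction. ∎

**Corollary 13.** Let $m\ge2$, $n\ge700$ and $\epsilon\le LD/(mn^2)$. Every deterministic algorithm for (1) needs $\Omega(mn/\log n)$ proximal calls in the worst case.

*Proof.* Apply Theorem 12 with $f_i=\mathrm{dist}_{Y_i}$, as in Section 2.2. Then $F^*=0$ and $F(\hat x)>1/(mn^2)$. Rescale to obtain general $L$ and $D$. ∎

The center of gravity method uses $\mathcal O(mn\log(LD/\epsilon))$ first-order calls. For inverse polynomial accuracy in the range of Corollary 13, the deterministic complexity is therefore $mn$ up to logarithmic factors.

## 7. Contributions in the light of prior work

The table lists deterministic first-order complexities, with $L=D=\sigma=1$. In the third row, the earlier entry is the randomized SPP bound.

| Problem | Earlier bounds | This paper |
|---|---|---|
| Convex finite sum, large $n$ | $\Omega(\epsilon^{-2}+m\epsilon^{-1})$, $\mathcal O(m\epsilon^{-2})$ | $\Theta(\epsilon^{-2}+m\epsilon^{-1})$ |
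| Strongly convex finite sum, large $n$ | $\Omega(\epsilon^{-1}+m\epsilon^{-1/2})$, $\mathcal O(m\epsilon^{-1})$ | $\Theta(\epsilon^{-1}+m\epsilon^{-1/2})$ |
| $m$ linearly regular constraints, large $n$ | $\mathcal O(\kappa^2\epsilon^{-2})$ | $\Theta(\epsilon^{-2}+m\sqrt\kappa\,\epsilon^{-1})$ |
| Convex finite sum, $\epsilon\le1/(mn^2)$ | $\Omega(m+n\log\frac1\epsilon)$, $\mathcal O(mn\log\frac1\epsilon)$ | $\Omega(mn/\log n)$ |

The factor $m$ between the cyclic and randomized bounds of Nedić and Bertsekas (2001) is thus not inherent to deterministic methods. In high dimension and for $\epsilon\le LD/m$, random sampling gives no worst-case advantage for (1) with subgradients. Corollary 10 also identifies what exact proximal steps contribute: they remove the term $L^2D^2/\epsilon^2$ and leave the other term unchanged. Compared with the SPP bound of Patrascu and Necoara (2017), the regularity constant disappears from the leading term and enters the lower-order term only through $\sqrt\kappa$.

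These results have limits. Unlike SPP, IPC needs a finite index set, and it stores $\mathcal O(m)$ vectors. Its parameters use $L$, $D$ and $\kappa$, and those of RIPC also use $\sigma$. Theorems 9 and 12 concern deterministic algorithms only. Finally, our bounds match in high dimension and at high accuracy, but we have not determined the complexity in all intermediate ranges of $n$ and $\epsilon$.
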